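\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\QM{\mathbb{Q}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\Qb{\overline{\mathbb{Q}}}
\def\rk{\mathrm{rk}}
\def\ch{\mathrm{ch}}
\def\T{\mathrm{T}}
\def\OO{\mathrm{O}}
\def\U{\mathrm{U}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\KO{\mathrm{KO}}
\def\K{\mathrm{K}}
\def\Gal{\mathrm{Gal}}
\def\Spec{\operatorname{Spec}}
\def\Tot{\operatorname{Tot}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\GG{\mathbf{G}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{p}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

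\title{Weakly complex locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spheres and Hermitian symmetric spaces are the only irreducible inner symmetric spaces of compact type with weakly complex tangent bundle. We show that there is no such restriction on the dual side: every symmetric space of non-compact type has a compact quotient whose tangent bundle is weakly complex, and even stably isomorphic to a bundle of quaternionic vector spaces. We deduce that every odd-dimensional symmetric space of non-compact type has a compact contact quotient, and that every irreducible even-dimensional one, with at most five exceptions, has a compact almost complex quotient. The proof rests on a reciprocity law for the $2$-torsion characteristic classes of flat bundles with arithmetic holonomy.
\end{abstract}

\maketitle

\section{Introduction}

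It is a classical fact \cite{hi} that the characteristic numbers of a compact quotient $M=\Gamma\backslash X$ of a symmetric space of non-compact type are proportional to those of the compact dual $X_u$. Okun \cite{ok} showed that, after passing to a finite cover, the tangent bundle of $M$ is even a pull-back of that of $X_u$.

A real vector bundle is {\em weakly complex} if its sum with some trivial bundle carries a complex structure. We call it {\em weakly hypercomplex} if such a sum carries two anti-commuting complex structures, that is, if it is a bundle of $\HM$-modules. The same words are applied to manifolds through their tangent bundles.

Compact symmetric spaces are seldom weakly complex. By the work of Gauduchon, Moroianu and Semmelmann \cite{gms}, completed by Moroianu and Semmelmann \cite{ms}, a simply connected irreducible inner symmetric space of compact type is weakly complex only if it is a sphere or is Hermitian. Moreover, the complex Grassmannians of $2$-planes are the only weakly complex compact quaternion-K\"ahler manifolds of positive scalar curvature and dimension at least $8$ \cite{gms}.

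This paper is devoted to the dual question: {\em Which symmetric spaces of non-compact type have compact quotients with complex, or weakly complex, tangent bundle?} Quotients are always taken by discrete groups of isometries acting freely.

The answer is positive for Hermitian spaces, and the weak version holds when $X_u$ is stably parallelizable. For hyperbolic manifolds the latter fact is due to Sullivan \cite{su2}. It comes from the theorem of Deligne and Sullivan \cite{ds} that a flat {\em complex} bundle over a finite complex becomes trivial on a finite cover. In general, the obstruction to a weakly complex structure is a class of order two in real K-theory, so one might hope to remove it on a finite cover. However, torsion classes of arithmetic groups can survive in all finite covers. Millson \cite{mi} exhibited flat {\em real} bundles whose second Stiefel--Whitney class does so. Nevertheless we prove:

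\begin{ath}\label{main}
Let $X$ be a Riemannian symmetric space of non-compact type.
\begin{enumerate}
\item $X$ has a compact quotient which is weakly hypercomplex, hence weakly complex.
\item If $\dim X$ is odd, then $X$ has a compact quotient carrying a contact structure.
\item If $\dim X$ is even, then $X$ has a compact quotient carrying an almost complex structure, provided that no irreducible factor of $X$ is the symmetric space of one of the five groups
\begin{equation}\label{five}
\Sp(2,2),\qquad \mathrm{F}_{4(-20)},\qquad \mathrm{E}_{7(-5)},\qquad \mathrm{E}_{8(8)},\qquad \mathrm{E}_{8(-24)}.
\end{equation}
\end{enumerate}
\end{ath}

In particular, there are compact almost complex quaternionic hyperbolic manifolds in every dimension $4n\ge 8$. Thus the theorem of \cite{gms} on quaternion-K\"ahler manifolds has no analogue in negative scalar curvature.

For the five groups \eqref{five} we do not decide whether genuine almost complex quotients exist. Theorem \ref{crit} below reduces this question, for the lattices considered here, to one about characteristic numbers and Betti numbers.

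The quotients are arithmetic, and what matters is their field of definition. Part (1) is a consequence of the following real counterpart of the Deligne--Sullivan theorem. We denote by $V^-$ a maximal negative definite sub-bundle of a flat bundle of quadratic spaces $V$.

\begin{ath}\label{flat}
Let $d\ge1$ and let $N\ge 8(d+6)$ be a power of $2$. Let $F\subset\RM$ be a number field containing $\cos(2\pi/N)$. Let $V$ be a non-degenerate quadratic space over $F$ which is positive definite at all real embeddings of $F$ other than the inclusion, and let $\Lambda\subset V$ be an $\cO_F$-lattice.

Then there is a congruence subgroup $\Gamma\subset\OO(\Lambda)$ with the following property. For every finite complex $M$ of dimension at most $d$ and every map $M\to B\Gamma$, the bundle $(V\otimes_F\RM)^-$ over $M$ is weakly hypercomplex.
\end{ath}

We do not know whether the assumption on $F$ can be dropped. Without it, the method still shows that {\em every} compact arithmetic locally symmetric space has a finite cover whose Stiefel--Whitney classes vanish in all degrees not divisible by $4$ (Corollary \ref{sw}).

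The proof goes as follows. Let $\lambda$ be the tautological line bundle on $\RP^2$. A bundle $W$ over $M$ is weakly hypercomplex as soon as $(W-\rk\,W)\otimes(\lambda-1)$ vanishes in $\KO(M\times\RP^2)$. Now $\RP^2$ is the $2$-skeleton of the classifying space of $\Gal(\CM/\RM)$, and for $W=V^-$ this class is the contribution of one real place to a class defined over the number field. The contributions of the finite places vanish on a congruence subgroup, and those of the definite real places vanish as well. Class field theory then forces the remaining one to be zero. The general statement is the reciprocity law of Theorem \ref{rec}.

The closest earlier work is Deligne's construction \cite{de} of metaplectic extensions from a class of degree $4$ in the \'etale cohomology of a classifying space. The corresponding reciprocity law concerns $H^2(M)$, and ours can be seen as a version in all degrees and for generalized cohomology theories. A product formula of similar flavor for $J$-homomorphisms is due to Clausen \cite{cl}. We also borrow three ideas: Galois symmetry of classifying spaces from Sullivan \cite{su1}, the description of certain rings of $2$-integers in terms of their real places from Dwyer and Friedlander \cite{df}, and the use of Henselian rings of germs from Suslin \cite{sus}.

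The precise forms of Theorem \ref{main} are Theorems \ref{weak} and \ref{crit}.

\section{Preliminaries on vector bundles}

Throughout the text, $M$ is a connected finite complex, and $\lambda$ is the tautological real line bundle over $\RP^\infty$ or its restriction to $\RP^2$.

Let a discrete group $\Gamma$ act by isometries on a real quadratic space $V$ of signature $(p,q)$. A map $M\to B\Gamma$ defines a flat bundle over $M$. It splits as the orthogonal sum of a positive definite bundle $V^+$ and a negative definite bundle $V^-$. These are well defined up to isomorphism, since $\OO(p)\times\OO(q)$ is a maximal compact subgroup of $\OO(p,q)$.

\begin{elem}\label{kt}
Let $W$ be a real vector bundle over $M$ and $z:=[W]-\rk\,W\in\KO(M)$. If $z\otimes(\lambda-1)=0$ in $\KO(M\times\RP^2)$, then $W$ is weakly hypercomplex.
\end{elem}

\begin{proof}
Let $r$ and $c$ denote realification and complexification, and let $\beta\in\K^{-2}(\mathrm{pt})$ and $\eta\in\KO^{-1}(\mathrm{pt})$ be the generators. We use Bott's exact sequence \cite[III.5]{ka}
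$$\KO^{j}(M)\xrightarrow{\ c\ }\K^{j}(M)\xrightarrow{r\beta^{-1}}\KO^{j+2}(M)\xrightarrow{\ \eta\ }\KO^{j+1}(M).$$
The restriction of $\lambda-1$ to $\RP^1$ is $\eta$. Hence $\eta z=0$, and $z=r(\xi)$ for some $\xi\in\K(M)$.

Let $f:\RP^2\to\SM^2$ be the map collapsing $\RP^1$. Then $c(\lambda-1)=f^*\beta$, so
$$0=z\otimes(\lambda-1)=r\big(\xi\otimes c(\lambda-1)\big)=f^*r(\beta\xi).$$
By the Puppe sequence, the kernel of $f^*:\KO^{-2}(M)\to\KO(M\times\RP^2)$ is $2\KO^{-2}(M)$. Thus $r(\beta\xi)=2u=r(cu)$ for some $u\in\KO^{-2}(M)$.

The class $\xi':=\xi-\beta^{-1}cu$ satisfies $r(\xi')=z$ and $r(\beta\xi')=0$. By exactness, $\beta^2\xi'\in c(\KO^{-4}(M))$. Under the periodicity isomorphism $\KO^{-4}\cong\mathrm{KSp}$, this says that $\xi'$ underlies a virtual bundle of $\HM$-modules. Hence so does $z$.
\end{proof}

\section{Characteristic classes over number fields}

We call a spectrum $E$ {\em small} if $\bigoplus_i\pi_iE$ is a finite $2$-group, and we denote the order of this group by $2^{\ell(E)}$. Such a spectrum is a successive extension of $\ell(E)$ shifts of the Eilenberg--MacLane spectrum $H\ZM/2$. Postnikov truncations are written $E_{\le i}$ and $E_{\ge i}$.

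For a space $T$, let $E(T)$ be the spectrum of maps from $T$ to $E$. For a scheme $Y$ over $\ZM[\frac12]$, let $E(Y)$ be the spectrum of global sections of the constant \'etale sheaf $E$. We write $E^0(-):=\pi_0E(-)$, and $E(A):=E(\Spec A)$ for a ring $A$. The spectrum $E_M:=E(M)$ is again small, and $E_M(Y)$ is the spectrum of maps from $M$ to $E(Y)$.

The first two of the following facts reduce, by exactness in $E$, to standard theorems on \'etale cohomology with coefficients $\ZM/2$ (see \cite{sga}, and \cite{cox} for the real case).
\begin{enumerate}
\item[(a)] $E(A)$ commutes with filtered colimits of rings. A Henselian local ring has the same $E$-cohomology as its residue field.
\item[(b)] If $Y$ is of finite type over $\CM$ or over $\Qb\subset\CM$, then $E(Y)=E(Y(\CM))$. If $Y$ is of finite type over $\RM$, then $E(Y)$ is the $E$-cohomology of the Borel construction of $Y(\CM)$ with respect to complex conjugation. In particular $E_M(\Spec\RM)=E(M\times\RP^\infty)$.
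\item[(c)] If $\pi_iE=0$ for $i>b$, then $\pi_iE(Y)=0$ for $i>b$. Hence for a simplicial scheme $Y_\bullet$ the group $\pi_i\Tot E(Y_\bullet)$ is computed at a finite stage of the totalization, which depends only on $b-i$. In particular such totalizations commute with filtered colimits.
\end{enumerate}

Fix $n\ge1$. For a $\ZM[\frac12]$-algebra $A$, let $\BB_A$ be the stack over $A$ of non-degenerate quadratic modules of rank $n$. If $V$ is any such module over $A$, then $\BB_A$ is the classifying stack of the group scheme $\OO(V)$. By \'etale descent,
$$E(\BB_A)=\Tot E(\OO(V)^\bullet),$$
where $\OO(V)^\bullet$ is the nerve. An isometric action of a discrete group $\Gamma$ on $V$, together with a map $M\to B\Gamma$, defines a morphism $M\times\Spec A\to\BB_A$. We denote the pull-back of $\alpha\in E^0(\BB_A)$ by
$$\alpha(V)\in E_M^0(A).$$
This construction is compatible with extension of scalars. We write $V^{\rm triv}$ for the module $V$ with the trivial action.

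An element $\tau\in E^0(B\OO(n))$ is a characteristic class of real vector bundles $W$ of rank $n$. Its value on $W$ is denoted by $\tau(W)$.

\begin{elem}\label{real}
One has $E(\BB_\CM)=E(B\OO(n))$ and $E(\BB_\RM)=E(B\OO(n)\times\RP^\infty)$, and complex conjugation acts trivially on $E^0(\BB_\CM)$. If $\alpha\in E^0(\BB_\RM)$ is the pull-back of $\tau\in E^0(B\OO(n))$ by the first projection, then for every real quadratic space $V$ with $\Gamma$-action,
$$\alpha(V)=\tau\big(V^+\oplus(V^-\otimes\lambda)\big)\in E^0(M\times\RP^\infty).$$
\end{elem}

\begin{proof}
By (b), $E(\BB_\CM)$ and $E(\BB_\RM)$ are the $E$-cohomology of the classifying spaces of $\OO(n,\CM)$ and of the group $\OO(n,\CM)\rtimes\ZM/2$ of linear and anti-linear isometries of $\CM^n$. The stabilizers of $\RM^n$ in these groups are the maximal compact subgroups $\OO(n)$ and $\OO(n)\times\ZM/2$. This proves the first sentence.

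The class $\alpha(V)$ is the pull-back of $\alpha$ by the action of $\Gamma\times\ZM/2$ on $V\otimes\CM\cong\CM^n$, where $\ZM/2$ acts by conjugation with respect to $V$. This action factors through the Lie group $\OO(V)\times\ZM/2$, which retracts onto $\OO(V^+)\times\OO(V^-)\times\ZM/2$. Choose the isometry with $\CM^n$ so that $V^+\oplus iV^-$ corresponds to $\RM^n$. Conjugation with respect to $V$ acts by $1$ on $V^+$ and by $-1$ on $iV^-$, whence the formula.
\end{proof}

An \'etale sheaf of abelian groups will be called {\em unipotent} if it is a finite successive extension of constant sheaves $\ZM/2$. Such sheaves are locally constant, and they are stable under kernels, cokernels and extensions. Let $\EE$ be the sheaf of spectra $Y\mapsto E(\BB_Y)$ on the \'etale site of $\Spec\ZM[\frac12]$. By (a) and (c), its generic geometric stalk is $E(\BB_{\Qb})$.

\begin{elem}\label{unip}
The homotopy sheaves of $\EE$ are unipotent.
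\end{elem}

\begin{proof}
By (c) and exactness in $E$, it suffices to show that $Rf_*\ZM/2$ is a finite successive extension of shifts of the constant sheaf $\ZM/2$, where $f:\OO_n^j\to\Spec\ZM[\frac12]$ is the structure map of a power of the standard orthogonal group.

Choosing the columns of an orthogonal matrix one at a time, we factor $f$ into unit sphere bundles $g$ of non-degenerate quadratic modules. It is enough to prove the same property for each $g$. If the module has rank one, then $g$ is an \'etale double cover, and $g_*\ZM/2$ is an extension of $\ZM/2$ by $\ZM/2$. Otherwise $g$ is the complement of a smooth hyperplane section in a smooth projective quadric bundle. By base change and relative purity \cite{sga}, the sheaves $R^ig_*\ZM/2$ are locally constant, and their stalks are the cohomology groups of a connected sphere. These have order at most two, so the sheaves are constant.
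\end{proof}

For a power of two $N\ge4$, put
$$k_N:=\QM(\cos(2\pi/N)).$$
This is a totally real cyclic extension of $\QM$ of degree $N/4$. It is totally ramified at $2$ and unramified elsewhere. The inclusion $\Qb\subset\CM$ identifies $E^0(\BB_{\Qb})$ with $E^0(B\OO(n))$, so $\Gal(\Qb/\QM)$ acts on the latter group.

\begin{elem}\label{gal}
The Galois action on $H^*(B\OO(n);\ZM/2)$ is trivial. If $E$ is annihilated by $4$ and $N\ge8\,\ell(E)>0$, then $\Gal(\Qb/k_N)$ acts trivially on $E^0(B\OO(n))$.
\end{elem}

\begin{proof}
The mod $2$ cohomology of $B\OO(n)$ injects into that of the classifying space of the diagonal subgroup $\{\pm1\}^n$. This subgroup is a constant group scheme, so the first assertion follows.

Consequently $E^0(B\OO(n))$ has an invariant filtration with $\ell(E)$ steps and trivial action on the quotients. Every Galois element $g$ thus satisfies $(g-1)^{N/8}=0$. It follows that $g^{N/8}=1+2h$ for some endomorphism $h$, and hence $g^{N/4}=1$.

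Let $L$ be the fixed field of the kernel of the action. It is a finite Galois $2$-extension of $\QM$. It is unramified outside $2$ by Lemma \ref{unip}, and totally real by Lemma \ref{real}. The compositum $Lk_N$ has the same properties, so its only possible quadratic subfield is $\QM(\sqrt2)$. A finite $2$-group with at most one subgroup of index two is cyclic. Thus $Lk_N$ is cyclic over $\QM$ and $[L:\QM]$ divides $N/4$, which gives $L\subset k_N$.
\end{proof}

Assume that $\tau\in E^0(B\OO(n))=E^0(\BB_{\Qb})$ is fixed by $\Gal(\Qb/k_N)$. For an embedding $v:k_N\to\RM$, let $\tau_v\in E^0(\BB_\CM)=E^0(B\OO(n))$ be the image of $\tau$ under any embedding $\Qb\to\CM$ extending $v$. If $v$ is the inclusion, then $\tau_v=\tau$. The next result says that $\tau$ descends to the $2$-integers of $k_N$, with prescribed behavior at all real places.

\begin{epr}\label{glue}
Let $\tau$ be fixed by $\Gal(\Qb/k_N)$ and let $A:=\cO_{k_N}[\frac12]$. There exists $\alpha\in E^0(\BB_A)$ whose image in $E^0(\BB_\RM)=E^0(B\OO(n)\times\RP^\infty)$ under each real embedding $v$ is the pull-back $\alpha_v$ of $\tau_v$ by the first projection.
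\end{epr}

\begin{proof}
We first recall why the narrow class number of $k_N$ is odd, a theorem of Weber. The maximal abelian $2$-extension of $k_N$ unramified at all finite primes is a Galois $2$-extension of $\QM$, whose inertia groups at $2$ have order $[k_N:\QM]$. If they were proper subgroups, they would lie in a subgroup of index two. This would produce a quadratic field in which no prime ramifies, which is impossible.

Consider the restriction maps
$$H^i(\Spec A;\ZM/2)\longrightarrow\bigoplus_vH^i(\Spec\RM;\ZM/2).$$
For $i=1$ the map is onto, because an odd narrow class number implies that the units take all combinations of signs. For $i=2$ it is bijective. Indeed, $\mathrm{Pic}(A)$ has odd order, and since there is only one prime above $2$, class field theory identifies $\mathrm{Br}(A)$ with $\bigoplus_v\mathrm{Br}(\RM)$. For $i\ge3$ it is bijective by Tate's theorem \cite[I.4.10 and II.2.9]{mil}.

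For a sheaf of spectra $\mathcal F$ on $\Spec A$, let $R(\mathcal F)$ be the homotopy fiber of the restriction of global sections from $\Spec A$ to $\coprod_v\Spec\RM$. We have just shown that $\pi_{-i}R(\ZM/2)=0$ for $i\ge2$. The same then holds for every unipotent sheaf.

By Lemma \ref{unip}, $\EE_{\ge1}$ is a finite successive extension of sheaves $\Sigma^jP$ with $j\ge1$ and $P$ unipotent. Therefore $\pi_{-1}R(\EE_{\ge1})=0$, and the map
\begin{equation}\label{inj}
\pi_{-1}R(\EE_{\ge0})\longrightarrow\pi_{-1}R(\pi_0\EE)
\end{equation}
is injective.

Replacing $\EE$ by $\EE_{\ge0}$ does not change $\pi_0$ of the spectra of sections. Moreover, by (b), the sections of the pull-back of $\EE$ to $\Spec\RM$ form the spectrum $E(\BB_\RM)$. The obstruction to the existence of $\alpha$ is thus the boundary of $(\alpha_v)_v$ in $\pi_{-1}R(\EE_{\ge0})$. Its image under \eqref{inj} is the boundary of $(\tau_v)_v$. This vanishes, since $(\tau_v)_v$ is the restriction of the global section $\tau$ of the locally constant sheaf $\pi_0\EE$ over $\Spec A$.
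\end{proof}

\section{The reciprocity law}

We start with the finite places, where characteristic classes are constant on small subgroups. The argument is the one used by Suslin in \cite{sus}.

\begin{elem}\label{local}
Let $K$ be a finite extension of $\QM_p$, let $V$ be a non-degenerate quadratic space of dimension $n$ over $K$, and let $\alpha\in E^0(\BB_K)$. There is a compact open subgroup $U\subset\OO(V)(K)$ such that $\alpha(V)=\alpha(V^{\rm triv})$ in $E^0_M(K)$, for every group $\Gamma$ acting through $U$ and every map $M\to B\Gamma$.
\end{elem}

\begin{proof}
For a compact open subgroup $U$, let $C(U^j)$ be the ring of continuous functions $U^j\to K$. The inclusion of $U$ in $\OO(V)(K)$ defines a map of simplicial schemes $\Spec C(U^\bullet)\to\OO(V)^\bullet$. If $\Gamma$ acts through $U$, then evaluation at the points of $U^j$ shows that the map $\alpha\mapsto\alpha(V)$ factors through $\pi_0\Tot E(C(U^\bullet))$.

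As $U$ shrinks, the colimit of the rings $C(U^j)$ is the ring of germs of continuous functions at the identity. This is a local ring with residue field $K$. It is Henselian, because a simple root of a monic polynomial over $K$ persists, and varies continuously, when the coefficients vary. By (a) and (c), evaluation at the identity induces an equivalence
$$\operatorname{colim}_U\Tot E(C(U^\bullet))\longrightarrow E(K).$$
Hence, for $U$ small enough, the image of $\alpha$ in $\pi_0\Tot E(C(U^\bullet))$ equals the constant class given by its value at the identity. This constant class pulls back to $\alpha(V^{\rm triv})$.
\end{proof}

Next we extend the reciprocity law of the Brauer group to small spectra.

\begin{elem}\label{global}
Let $F$ be a number field. Let $S$ be a finite set of finite primes which contains those above $2$ and generates the narrow class group, and let $\cO_S$ be the ring of $S$-integers. Let $D$ be a small spectrum, and assume that $\gamma\in D^0(\cO_S)$ vanishes in $D^0(F_\pp)$ for all $\pp\in S$. Then the images $\gamma_w\in D^0(\RP^\infty)$ of $\gamma$ under the real embeddings $w$ of $F$ satisfy
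$$\sum_w\gamma_w|_{\RP^2}=0\quad\hbox{in }D^0(\RP^2).$$
\end{elem}

\begin{proof}
For every scheme $Y$ there is an exact sequence
$$0\to H^1(Y;\pi_1D)\to (D_{\le1})^0(Y)\to H^0(Y;\pi_0D).$$
Restriction from $\Spec\cO_S$ to $\coprod_{\pp\in S}\Spec F_\pp$ is clearly injective on the right-hand term. It is injective on the left-hand term too, since by the choice of $S$ an abelian extension of $F$ unramified at all finite primes and split at $S$ is trivial. Thus $\gamma$ maps to zero in $(D_{\le1})^0(\cO_S)$, and it lifts to some $\gamma'\in(D_{\ge2})^0(\cO_S)$.

For connected $Y$ the map $(D_{\ge2})^0(Y)\to D^0(Y)$ is injective. Indeed, its kernel is the cokernel of $\pi_1D(Y)\to\pi_1D_{\le1}(Y)=H^0(Y;\pi_1D)$, and the constant sections show that this map is onto. Hence $\gamma'$ also vanishes at all $\pp\in S$, and so does its image $b\in H^2(\Spec\cO_S;\pi_2D)$.

Since $\RP^2$ has dimension two,
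$$(D_{\ge2})^0(\RP^2)=H^2(\RP^2;\pi_2D)=\pi_2D\otimes\ZM/2.$$
It therefore suffices to prove that $\sum_w\varphi(b_w)|_{\RP^2}=0$ for every homomorphism $\varphi:\pi_2D\to\ZM/2$. The class $\varphi(b)\in H^2(\Spec\cO_S;\mu_2)$ defines an element of $\mathrm{Br}(F)$ which is unramified outside $S$ and trivial at $S$. Its local invariants thus vanish at all finite primes. Its invariant at $w$ is $\varphi(b_w)|_{\RP^2}\in\ZM/2$. The sum of all local invariants of a Brauer class is zero, and the lemma follows.
\end{proof}

\begin{ath}\label{rec}
Let $E$ be a small spectrum and let $\tau\in E^0(B\OO(n))$ be fixed by $\Gal(\Qb/k_N)$. Let $F\supset k_N$ be a number field, $V$ a non-degenerate quadratic space of dimension $n$ over $F$, and $\Lambda\subset V$ an $\cO_F$-lattice. For a real embedding $w$ of $F$, let $(p_w,q_w)$ be the signature of $V_w:=V\otimes_w\RM$ and put $\tau_w:=\tau_{w|k_N}$.

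Then there is a congruence subgroup $\Gamma\subset\OO(\Lambda)$ such that for every finite complex $M$ and every map $M\to B\Gamma$,
\begin{equation}\label{law}
\sum_w\tau_w\big(V_w^+\oplus(V_w^-\otimes\lambda)\big)=\sum_w\tau_w\big(\RM^{p_w}\oplus\lambda^{\oplus q_w}\big)\quad\hbox{in }E^0(M\times\RP^2).
\end{equation}
\end{ath}

\begin{proof}
Choose $S$ as in Lemma \ref{global}, and so large that $\Lambda_S:=\Lambda\otimes\cO_S$ is a non-degenerate quadratic module over $\cO_S$. Let $\alpha\in E^0(\BB_{\cO_S})$ be the image of the class given by Proposition \ref{glue}. For each $\pp\in S$, Lemma \ref{local} provides a compact open subgroup $U_\pp\subset\OO(V)(F_\pp)$. Let $\Gamma$ consist of the elements of $\OO(\Lambda)$ lying in all the $U_\pp$.

Given $M\to B\Gamma$, the class
$$\gamma:=\alpha(\Lambda_S)-\alpha(\Lambda_S^{\rm triv})\in E_M^0(\cO_S)$$
vanishes at every $\pp\in S$. Lemma \ref{global} with $D=E_M$ gives $\sum_w\gamma_w=0$ in $E^0(M\times\RP^2)$. By Lemma \ref{real} and the choice of $\alpha$, this is \eqref{law}.
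\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $ko$ be the connective real K-theory spectrum and put $E:=(ko/4)_{\le d+2}$. The identity of the mod $4$ Moore spectrum has order $4$, so $E$ is annihilated by $4$. For $i\ge0$ the groups $\pi_i(ko/4)$ have orders $4,2,4,2,4,1,1,1$, repeated with period $8$. Hence $\ell(E)\le d+6$.

Let $\tau\in E^0(B\OO(n))$ be the image of the $\KO$-class of the universal bundle, where $n=\dim V$. By Lemma \ref{gal} it is fixed by $\Gal(\Qb/k_N)$. Let $\Gamma$ be given by Theorem \ref{rec}.

We project \eqref{law} to the second summand of
$$E^0(M\times\RP^2)=E^0(M)\oplus\tilde E^0(Y),\qquad Y:=M_+\wedge\RP^2.$$
The positive definite places contribute nothing. For the inclusion $F\subset\RM$ we have $\tau_w=\tau$, and we drop the index $w$. We obtain that
$$([V^-]-q)\otimes(\lambda-1)\in\widetilde{\KO}(Y)$$
maps to zero in $\tilde E^0(Y)$.

Since $\dim Y\le d+2$, the kernel of $\widetilde{\KO}(Y)\to\tilde E^0(Y)$ is $4\,\widetilde{\KO}(Y)$. This group is zero: by the Puppe sequence, $\widetilde{\KO}(Y)$ is an extension of two groups annihilated by $2$. Lemma \ref{kt} now shows that $V^-$ is weakly hypercomplex.
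\end{proof}

\section{Weakly complex locally symmetric spaces}

Let $X$ be a symmetric space of non-compact type of dimension $d$. Consider the following data:
\begin{itemize}
\item a totally real number field $F\subset\RM$ containing $k_N$, for some power of two $N\ge8(d+6)$;
\item a connected semi-simple group $\GG$ over $F$, such that $X$ is the symmetric space of $\GG(\RM)$ and $\GG$ is compact at all the other real embeddings of $F$;
\item a torsion-free arithmetic subgroup $\Gamma\subset\GG(F)$ contained in the identity component of $\GG(\RM)$.
\end{itemize}
Since $F\ne\QM$, the quotient $M=\Gamma\backslash X$ is a compact orientable manifold \cite{bo}. We call such quotients {\em admissible}. Their finite covers are again admissible.

Every $X$ has admissible quotients, by Borel's construction \cite{bo}. The Lie algebra of the isometry group of $X$ has a rational form $\kk_\QM\oplus\mm_\QM$ compatible with a Cartan decomposition. For any $F$ as above, choose a positive $a\in F$ whose other conjugates are all negative. One can then take for $\GG$ the adjoint group of the Lie algebra $(\kk_\QM\otimes F)\oplus\sqrt a\,(\mm_\QM\otimes F)$.

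\begin{ath}\label{weak}
Every admissible quotient $M$ has a weakly hypercomplex finite cover. If $\dim M$ is odd, this cover carries a contact structure.
\end{ath}

\begin{proof}
Let $V$ be the Lie algebra of $\GG$, endowed with the opposite of the Killing form. It is positive definite at all real embeddings except the inclusion, and $\Gamma$ preserves a lattice $\Lambda\subset V$. For $x\in X$, the summand $\mm_x$ of the Cartan decomposition $V\otimes_F\RM=\kk_x\oplus\mm_x$ is a maximal negative definite subspace, and it is equivariantly identified with $\T_xX$. Thus $\T M\cong(V\otimes_F\RM)^-$, and Theorem \ref{flat} gives the first assertion.

Suppose that $M$ is weakly complex of odd dimension $d$. Real bundles of rank $d+1$ and complex bundles of rank $(d+1)/2$ over $M$ are in the stable range, so $\T M\oplus\RM$ has a complex structure. In other words $M$ is almost contact. By the theorem of Borman, Eliashberg and Murphy \cite{bem}, every closed almost contact manifold carries a contact structure.
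\end{proof}

This proves parts (1) and (2) of Theorem \ref{main}. Combined with \cite{gms} and \cite{ms}, it also settles the case of mixed type.

\begin{ecor}
Let $S=S_c\times\RM^k\times X$ be a simply connected symmetric space, with $S_c$ of compact and $X$ of non-compact type. Then $S$ has a compact weakly complex quotient if and only if $S_c$ is weakly complex. If $S_c$ is inner, this means that it is a product of even-dimensional spheres and Hermitian symmetric spaces.
\end{ecor}

\begin{proof}
A weakly complex structure on a quotient lifts to $S$ and restricts to $S_c$. Conversely, take the product of $S_c$, a flat torus and a weakly complex compact quotient of $X$. The last sentence is the classification recalled in the introduction.
\end{proof}

For ordinary cohomology, no assumption on the field of definition is needed.

\begin{ecor}\label{sw}
Every compact arithmetic quotient of a symmetric space of non-compact type has a finite cover $M$ such that $w_i(M)=0$ for all $i$ not divisible by $4$.
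\end{ecor}

\begin{proof}
By restriction of scalars we may assume, after passing to a finite cover, that $\T M=V^-$, where $V$ is the Lie algebra of a semi-simple group over $\QM$ with the opposite of its Killing form. By Lemma \ref{gal}, Theorem \ref{rec} applies with $F=k_4=\QM$ to each Stiefel--Whitney class. On a finite cover we thus get
$$w(V^+)\,w(V^-\otimes\lambda)=(1+t)^q\quad\hbox{in }H^*(M;\ZM/2)[t]/(t^3),$$
where $t=w_1(\lambda)$ and $q=\dim M$. Setting $t=0$ gives $w(V^+)w(V^-)=1$. Hence
$$\sum_iw_i(V^-)(1+t)^{q-i}=w(V^-\otimes\lambda)=\sum_iw_i(V^-)(1+t)^q.$$
It follows that $w_i(V^-)=0$ unless $(1+t)^i\equiv1$ modulo $(2,t^3)$, that is, unless $4$ divides $i$.
\end{proof}

The case $i=2$ is essentially the classical splitting of the metaplectic double cover over a congruence subgroup, {\em cf.} \cite{de}.

\section{Almost complex locally symmetric spaces}

We now pass from weakly complex to almost complex structures. We use the criterion of Sutherland \cite{sut} and Thomas \cite{th}. Let $M$ be a closed connected oriented manifold of dimension $2m$, and let $\xi$ be a complex bundle of rank $m$ which is stably isomorphic to $\T M$ as a real bundle. If $c_m(\xi)[M]=\chi(M)$, then $\xi\cong\T M$ as real bundles. Note that every stable complex bundle over $M$ has a representative of rank $m$.

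Define a rational combination of Pontryagin numbers by
$$s(M):=c(\T M\otimes\CM)^{1/2}[M],$$
where $c$ now denotes the total Chern class. If $\xi$ is stably isomorphic to $\T M$ and its odd Chern classes are torsion, then $c(\xi)^2=c(\T M\otimes\CM)$ rationally, so
\begin{equation}\label{top}
c_m(\xi)[M]=s(M).
\end{equation}
This applies in particular to bundles of $\HM$-modules, since they are isomorphic to their conjugates.

\begin{epr}\label{adjust}
For every $m$ there is an integer $C_m>0$ with the following property. Let $M$ be a closed connected oriented weakly hypercomplex manifold of dimension $2m$, such that $C_m$ divides $\chi(M)-s(M)$. Then $M$ is almost complex in each of the following cases:
\begin{enumerate}
\item[a)] $m$ is odd;
\item[b)] $m$ is even and $b_{2i}(M)\ne0$ for some odd $i<m/2$;
\item[c)] $m\equiv2\pmod4$ and the intersection form of $M$ is indefinite.
\end{enumerate}
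\end{epr}

\begin{proof}
Let $i\le m$ be odd. On a finite $(2m+1)$-skeleton of $K(\ZM,2i)$, with fundamental class $\iota$, there is a virtual complex bundle $\zeta$ with $\ch(\zeta)=a_i\iota$ for some integer $a_i>0$. The realification of $\zeta-\bar\zeta$ is zero, and its rational total Chern class is $\exp(2a_i(i-1)!\,\iota)$.

Let $D$ be a common multiple of $m!$ and of all the numbers $2a_i(i-1)!$. By pull-back, every $x\in H^{2i}(M;\ZM)$ with $i$ odd yields a virtual complex bundle $\zeta_x$ with zero realification and $c(\zeta_x)=\exp(Dx)$ rationally. Put $C_m:=2D^2$.

Let $\xi$ be a bundle of $\HM$-modules stably isomorphic to $\T M$. It suffices to show that by adding classes $\zeta_x$ to $\xi$ one obtains every element of $s(M)+2D^2\ZM$ as top Chern number.

a) For $x\in H^{2m}(M;\ZM)$ we have $c_m(\xi+\zeta_x)[M]=s(M)+D\,x[M]$.

b) By Poincar\'e duality there are integral classes $x$ and $y$, of degrees $2i$ and $2(m-i)$, with $xy[M]=1$. Note that $m-i$ is odd and $y^2=0$. As $c_i(\xi)$ and $c_{m-i}(\xi)$ are torsion, we get for every $t\in\ZM$
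$$c_m(\xi+\zeta_{2x}+\zeta_{ty})[M]=s(M)+\sum_{2\le j\le m/i}\frac{(2D)^j}{j!}\,x^jc_{m-ij}(\xi)[M]+2D^2t.$$
Since $m!$ divides $D$, each term of the sum is a multiple of $2D^2$.

c) An indefinite unimodular form represents zero \cite[Ch. V]{se}. So there are $x,y\in H^m(M;\ZM)$ with $x^2[M]=0$ and $xy[M]=1$. As $c_{m/2}(\xi)$ is torsion, we get for every $t\in\ZM$
\[c_m(\xi+\zeta_{2y+tx})[M]=s(M)+2D^2\big(y^2[M]+t\big).\qedhere\]
\end{proof}

\begin{ath}\label{crit}
An admissible quotient $M$ of dimension $2m$ has an almost complex finite cover if and only if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\chi(M)=\pm s(M)$;
\item[(ii)] some finite cover of $M$ has a non-zero Betti number in a degree congruent to $2$ modulo $4$.
\end{enumerate}
This is always the case if $\chi(M)=0$ or if $\dim M$ is not divisible by $8$.
\end{ath}

\begin{proof}
Both $\chi$ and $s$ are multiplicative under finite covers. If a finite cover is almost complex and (ii) fails, then its odd Chern classes are torsion, and \eqref{top} gives (i).

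For the converse we may assume, by Theorem \ref{weak}, that $M$ is weakly hypercomplex. If (i) holds, we orient $M$ so that $\chi(M)=s(M)$. Then $M$ is almost complex by \eqref{top} and the Sutherland--Thomas criterion.

If $\chi(M)=0$, then $\chi(X_u)=0$ by proportionality \cite{hi}. The isotropy group of $X_u$ then does not have maximal rank, so a generic Killing vector field on $X_u$ has no zeros. Hence the Pontryagin numbers of $X_u$ and of $M$ vanish, and (i) holds. We assume from now on that $\chi(M)\ne0$.

Suppose that $m\equiv2\pmod4$. Let $M_j\to M$ be a tower of normal covers of degrees $d_j$ whose fundamental groups have trivial intersection. By \cite{dgw}, $b_m(M_j)/d_j$ tends to $|\chi(M)|$. The rational cohomology of $X_u$ lies in even degrees, so $|\mathrm{sign}(X_u)|<\chi(X_u)$. By proportionality,
$$|\mathrm{sign}(M_j)|/d_j=|\mathrm{sign}(M)|<|\chi(M)|.$$
Thus the intersection form of $M_j$ is indefinite for large $j$. In particular (ii) holds. If $m$ is odd, then (ii) holds because of the top degree. This proves the last sentence of the theorem.

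Together with Poincar\'e duality, it also shows that under (ii) some finite cover of $M$ satisfies one of the conditions a)--c) of Proposition \ref{adjust}. These conditions pass to further finite covers. It remains to find such a cover of degree divisible by $C_m$.

The group $\Gamma$ is infinite and acts faithfully on the lattice $\Lambda$. For each prime $p$, the principal congruence subgroups $\Gamma(p^j)$ have trivial intersection, so the $p$-groups $\Gamma(p)/\Gamma(p^j)$ have unbounded order. Intersecting such subgroups for the primes dividing $C_m$ gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(3)$]
If $\chi(X_u)=0$, Theorem \ref{crit} applies to any admissible quotient. Otherwise all irreducible factors of $X$ are inner, hence of even dimension, and by taking products we may assume that $X$ is irreducible. Hermitian spaces have K\"ahler quotients, and Theorem \ref{crit} covers the dimensions not divisible by $8$. By Cartan's classification, and leaving aside the groups \eqref{five}, four cases remain. In each of them we check (i) or (ii) for some admissible quotient. We fix $F$ and $a$ as in the previous section.

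I. $\mathrm{G}_{2(2)}/\SO(4)$. The holonomy lies in $\Sp(2)\cdot\Sp(1)$, so the Chern roots of $\T M\otimes\CM$ are $\pm x\pm y_1$ and $\pm x\pm y_2$. A direct computation gives
$$\tfrac12p_2-\tfrac18p_1^2=(y_1^2-x^2)(y_2^2-x^2).$$
The left-hand side computes $s(M)$, and the right-hand side is the Euler class up to sign. So (i) holds.

II. $\mathrm{E}_{6(2)}/(\SU(6)\cdot\Sp(1))$. The isotropy group has an invariant polynomial of degree $3$ and none of degree $1$, while $\mathrm{E}_6$ has none of degree $3$. Hence $b_6(X_u)=1$. The corresponding parallel $6$-form exists on $M$, and (ii) holds.

III. $\SO_0(p,q)/(\SO(p)\times\SO(q))$ with $8\,|\,pq$. We may assume that $4\,|\,p$. Let $\GG$ be the spin group over $F$ of the form
\begin{equation}\label{form}
x_1^2+\ldots+x_p^2-a(x_{p+1}^2+\ldots+x_{p+q}^2).
\end{equation}
If $q\equiv2\pmod4$, the Euler class of the tautological bundle of rank $q$ over $X_u$ is non-zero. It gives a parallel $q$-form on $M$, and (ii) holds.

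Otherwise we use the following theorem of Millson--Raghunathan \cite{mr} and Rohlfs--Schwermer \cite[Thm. 4.11]{rs}. Let $\theta$ and $\sigma$ be commuting $F$-rational involutions of $\GG$, with $\theta$ a Cartan involution of $\GG(\RM)$. Assume that the real points of $\GG$, $\GG^\sigma$ and $\GG^{\sigma\theta}$ preserve the orientations of $X$, $X^\sigma$ and $X^{\sigma\theta}$ respectively. Then $X^\sigma$ and $X^{\sigma\theta}$ project, in a suitable arithmetic quotient, to cycles of complementary dimensions with non-zero intersection number.

We take for $\theta$ the conjugation by the sign change of $x_{p+1},\ldots,x_{p+q}$. The group $\GG(\RM)$ is connected. The common fixed group $L\subset\GG(\RM)$ of $\sigma$ and $\theta$ is maximal compact in both $\GG^\sigma(\RM)$ and $\GG^{\sigma\theta}(\RM)$. So it suffices to check that $L$ preserves the orientation of the tangent space of $X^{\sigma\theta}$ at the origin.

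If $q$ is odd, let $\sigma$ be the conjugation by the sign change of $x_1$ and $x_2$. On the spin group this is conjugation by the Clifford product $e_1e_2$. An element fixed by $\sigma$ therefore preserves the orientation of the plane spanned by $e_1$ and $e_2$. Thus $L$ acts through the connected group $\SO(2)\times\SO(p-2)\times\SO(q)$. Moreover $\dim X^{\sigma\theta}=2q\equiv2\pmod 4$.

If $4\,|\,q$, let $\sigma$ be the conjugation by the sign change of $x_1$ and $x_{p+1}$. An element of $L$ acts as $\mathrm{diag}(\det A,A,\det B,B)$ with $A\in\OO(p-1)$ and $B\in\OO(q-1)$. On the tangent space of $X^{\sigma\theta}$ it acts as $(\det A)B\oplus(\det B)A$, whose determinant is $(\det A)^q(\det B)^p=1$. Moreover $\dim X^{\sigma\theta}=p+q-2\equiv2\pmod4$.

In both situations (ii) holds.

IV. $\Sp(p,q)/(\Sp(p)\times\Sp(q))$ with $p$ even and $(p,q)\ne(2,2)$. Let $\GG$ be the unitary group of the diagonal Hermitian form with the same coefficients as \eqref{form}, over the quaternion algebra $(-1,-1)_F$. We use the following special case of Li's non-vanishing theorem \cite[Sects. 5 and 6]{li}. If $0\le r\le p$, $0\le s\le q$ and $2(r+s)<p+q$, then the cohomological representation with Levi subgroup $\U(1)^{r+s}\times\Sp(p-r,q-s)$ occurs in $L^2(\Gamma\backslash\GG(\RM))$ for some congruence subgroup $\Gamma$. Consequently $\Gamma\backslash X$ has a non-zero Betti number in degree $2\big(pq-(p-r)(q-s)\big)$.

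If $q$ is odd, the choice $(r,s)=(1,0)$ gives the degree $2q$. If $q$ is even, then $p+q\ge6$, and the choice $(r,s)=(1,1)$ gives the degree $2(p+q-1)$. Both degrees are congruent to $2$ modulo $4$, so (ii) holds.
\end{proof}

\begin{ere}
If $m$ is even and (i) holds, the proof of Theorem \ref{crit} gives more. A stable bundle of $\HM$-modules over $M$ has a representative of real rank $2m$, and on the weakly hypercomplex cover this representative is isomorphic to the tangent bundle. So the cover carries two anti-commuting almost complex structures. This applies whenever $\chi(X_u)=0$ and $4$ divides $\dim X$. By the computation in case I, it also applies to $\mathrm{G}_{2(2)}/\SO(4)$ and to the quaternionic hyperbolic plane.
\end{ere}

\begin{ere}
For the groups \eqref{five} it would be enough to find one admissible quotient satisfying (ii). Some information of this kind is unavoidable. The Cayley projective plane has $p_2=6u$ and $p_4=39u^2$, where $u$ generates $H^8$ \cite{bh}, so $s=15$ while $\chi=3$. Hence every compact almost complex Cayley hyperbolic manifold has a non-zero Betti number in a degree congruent to $2$ modulo $4$.
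\end{ere}

\end{document}
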